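\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Ha}{\mathscr{H}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dl}{\,\mathrm{d}\lambda}

\title[Mass transference from shapes to shapes]{A mass transference
principle from general shapes to general shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a mass transference principle in which both the large and the
small sets have general shapes. It gives large intersections together
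with full Hausdorff measure. The proof rests on Vitali's covering lemma
and differentiation of integrals.

For a homothety invariant family of shapes, the principle holds without
loss if and only if the maximal operator of the family is of weak type
$(1,1)$. There is no loss for rectangles with fixed exponents, which
settles a case left open by Y.~He. For arbitrary boxes parallel to the
axes, the exact loss is a factor $\log^{d-1}(1/r)$ in the gauge $r^s$.
For convex sets we find the sharp dimension bound in the plane, and show
that its analogue in any dimension is equivalent to the Nikodym maximal
conjecture.
\end{abstract}

\maketitle

\section{The mass transference principle}

A mass transference principle starts from sets $A_j$ for which
\[
\limsup_{j\to\infty} A_j=\bigcap_{n=1}^\infty\bigcup_{j=n}^\infty A_j
\]
has full measure, and from subsets $U_j\subset A_j$. It concludes that
$E_U=\limsup_{j\to\infty}U_j$ is large in the sense of Hausdorff measure
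or dimension. In the theorem of V.~Beresnevich and S.~Velani \cite{BV},
one has $A_j=B(x_j,r_j)\subset\R^d$ and $U_j=B(x_j,r_j^{d/s})$, and
$E_U$ has full $s$-dimensional Hausdorff measure in every ball. There is
a one dimensional forerunner by S.~Jaffard \cite{jaffard}. Later
developments are surveyed by D.~Allen and E.~Daviaud \cite{AD}.

When the $A_j$ are balls, the $U_j$ may be arbitrary open sets.
H.~Koivusalo and M.~Rams \cite{KR} proved that $\dimh E_U\ge s$ if the
Hausdorff content satisfies $\Ha^s_\infty(U_j)\ge c\lambda(A_j)$, where
$\lambda$ is Lebesgue measure. Under a stronger condition on Riesz
energies, T.~Persson \cite{persson} proved that $E_U$ has large
intersections in the sense of K.~Falconer \cite{falconer}. W.~Zhong
\cite{zhong} obtained the statement for Hausdorff measure. Y.~He
\cite{he} united these conclusions, for general gauge functions and in
Ahlfors regular spaces. There are also results without Ahlfors
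regularity, by S.~Eriksson-Bique \cite{EB} and E.~Daviaud \cite{daviaud}
among others. We do not pursue that direction.

Less is known when the $A_j$ are not balls. B.~Wang and J.~Wu \cite{WW}
shrank rectangles with sides $\rho_j^{\alpha_1},\ldots,\rho_j^{\alpha_m}$,
for fixed exponents $\alpha_i$, to smaller rectangles. They obtained
Hausdorff measure under a ubiquity assumption, but only Hausdorff
dimension under the assumption of full measure. See also \cite{LLVWZ}.
For the same large rectangles, Y.~He \cite[Theorem~2.11]{he} allowed the
$U_j$ to be open sets of diameter at most the shortest side. He obtained
large intersections below the critical exponent, and remarked that he
could not establish the statement for Hausdorff measure.

The purpose of this paper is to remove the balls from the theorems of
T.~Persson and Y.~He. We define a content $\Ha^f(U\mid A)$ of $U$
relative to $A$, and prove a result of the following form, see
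Theorem~\ref{the:main}. Suppose that $\limsup A_j$ has full measure,
that $\Ha^f(U_j\mid A_j)\ge c\lambda(A_j)$, and that the sets $A_j$
differentiate integrable functions. Then $E_U$ has large intersections
and full $\Ha^f$-measure. If only a smaller class of functions is
differentiated, the conclusion holds for a larger gauge function.

This gives the missing statements for rectangles, with no restriction on
the diameters of the open sets. We also prove converse results. They
determine the homothety invariant families of shapes for which there is
no loss, and the exact loss for boxes parallel to the axes and for convex
sets in the plane.

Section~\ref{sec:large} recalls the classes of sets with large
intersections and introduces the relative content. The results are stated
in Section~\ref{sec:results} and proved in
Sections~\ref{sec:proof}--\ref{sec:convex}. An elementary lemma is left
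to the Appendix.

\section{Sets with large intersections}\label{sec:large}

Throughout, $X$ is a compact metric space of diameter less than one, and
$\lambda$ is a Borel probability measure on $X$ which is $d$-regular for
some $d>0$. This means that for some $C_0\geq 1$,
\[
C_0^{-1}r^d\le\lambda(B(x,r))\le C_0r^d,\qquad x\in X,\ 0<r\le1 .
\]
Balls are open. The main example is the torus $\T^d$ with Lebesgue
measure and the maximum metric. We identify small subsets of $\R^d$ with
their images in $\T^d$. The constants in $\lesssim$ and $\asymp$ may
depend on the fixed data, but not on the indices, points or radii that
vary.

A \emph{gauge} is a continuous non-decreasing function $f$, with $f(0)=0$
and $f(r)>0$ for $r>0$, such that
\[
w_f(r)=f(r)/r^d
\]
is non-increasing. In particular $f(2r)\le2^df(r)$. The Hausdorff measure
is denoted by $\Ha^f$, and the content $\Ha^f_\infty(E)$ is the infimum
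of $\sum_kf(r_k)$ over all covers of $E$ by balls of radii $r_k\le1$. We
write $s$ for $f$ in these symbols when $f(r)=r^s$.

Following Y.~He, we let $\G(f)$ be the class of $G_\delta$-sets
$E\subset X$ for which there is a $c>0$ with
\[
\Ha^f_\infty(E\cap B(x,r))\ge cf(r),\qquad x\in X,\ 0<r\le1 .
\]
This is \cite[Definition~2.3]{he}, since
$\Ha^f_\infty(B(x,r))\asymp f(r)$. We use the following result.

\begin{lemma}[{Y.~He \cite[Theorem~2.4]{he}}]\label{lem:he}
Let $f$ be a gauge. The class $\G(f)$ is closed under countable
intersections, and $\Ha^f(E)=\Ha^f(X)$ for every $E\in\G(f)$.
\end{lemma}

Note that $\Ha^f(X)=\infty$ if $w_f(r)\to\infty$ as $r\to0$. We put
$\G^s=\bigcap_{0<t<s}\G(r^t)$. On the torus, this is the class of
K.~Falconer that is used in \cite{persson}, see
\cite[Theorem~B]{falconer}. It contains $\G(r^s)$. Its members have
dimension at least $s$, but they may be null for $\Ha^s$.

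We now define the relative content. A countable family of balls
$B(x_k,r_k)$ is \emph{admissible} for $U$ if $x_k\in U$, $r_k\le1$ and
$U\subset\bigcup_kB(x_k,5r_k)$. For a Borel set $A\supset U$, let
\begin{equation}\label{eq:relative}
\Ha^f(U\mid A)=\inf\sum_k w_f(r_k)\,\lambda(A\cap B(x_k,r_k)),
\end{equation}
where the infimum is over all admissible families. Thus a ball is charged
$f(r)$ times, roughly, the proportion of it that lies in $A$.

The mass distribution principle carries over at once. If $\mu$ is a
probability measure on $U$ such that
\begin{equation}\label{eq:mdp}
\mu(B(x,5r))\le Kw_f(r)\frac{\lambda(A\cap B(x,r))}{\lambda(A)},
\qquad x\in U,\ 0<r\le1,
\end{equation}
then $\Ha^f(U\mid A)\ge\lambda(A)/K$.

A \emph{box} in $\T^d$ is an open rectangular parallelepiped of Euclidean
diameter at most $1/4$, in any orientation. If $A$ is a box with sides
$a_1,\ldots,a_d$, then
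\begin{equation}\label{eq:boxmeasure}
\lambda(A\cap B(x,r))\asymp\prod_{i=1}^d\min(r,a_i),
\qquad x\in A,\ 0<r\le1 .
\end{equation}
Hence, for $U\subset A$,
\begin{equation}\label{eq:boxcontent}
\Ha^f(U\mid A)\asymp\inf\sum_kf(r_k)\prod_{i=1}^d\min(1,a_i/r_k),
\end{equation}
where the infimum is over all covers of $U$ by balls of radii $r_k\le1$.
To compare the two infima, move the centres into $U$ for one inequality.
For the other, cover each $B(x_k,5r_k)$ by boundedly many balls of radius
$r_k$.

The next lemma says that the relative content can be replaced by the
ordinary one when $U$ is small. It is proved in the Appendix.

\begin{lemma}\label{lem:small}
Let $0<s\le d$, let $a_1,\ldots,a_m\in(0,1]$, and let $d_1,\ldots,d_m$ be
positive numbers with sum $d$. Suppose that $U\subset A$, that
$\lambda(A)\asymp\prod_ia_i^{d_i}$, and that
\[
\lambda(A\cap B(x,r))\gtrsim\prod_i\min(r,a_i)^{d_i},
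\qquad x\in U,\ 0<r\le1 .
\]
If $\diam U\lesssim\min_ia_i$ and $\Ha^s_\infty(U)\gtrsim\lambda(A)$,
then $\Ha^s(U\mid A)\gtrsim\lambda(A)$.

In particular, $\Ha^s(U\mid A)\gtrsim\lambda(A)$ if $A$ is a box in
$\T^d$ with $\lambda(A)\le\delta^s$, and $U\subset A$ is a cube of side
$\delta$ with the same axes.
\end{lemma}

\section{New results and their relation to old ones}\label{sec:results}

Let $f$ be a gauge. An \emph{$f$-system} is a sequence of pairs
$(A_j,U_j)$, where $A_j$ is a Borel set of positive measure and
$U_j\subset A_j$ is open, such that $\diam A_j\to0$ and
\[
\lambda\Bigl(\limsup_{j\to\infty}A_j\Bigr)=1,
\qquad
\inf_j\frac{\Ha^f(U_j\mid A_j)}{\lambda(A_j)}>0 .
\]
We always write $E_U=\limsup_{j\to\infty}U_j$. The sequence $(A_j)$
\emph{differentiates} a function $g\geq 0$ if, for almost every $x$,
\[
\frac1{\lambda(A_j)}\int_{A_j}g\dl\to g(x)
\]
as $j\to\infty$ through the indices with $x\in A_j$.

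\begin{theorem}\label{the:main}
Let $(A_j,U_j)$ be an $f$-system in $X$.
\begin{enumerate}
\item[(a)] If $(A_j)$ differentiates every integrable $g\ge0$, then
$E_U\in\G(f)$. In particular $\Ha^f(E_U)=\Ha^f(X)$.
\item[(b)] More generally, let $\Phi\colon[0,\infty)\to[0,\infty)$ be
non-decreasing with $\Phi(0)=0$. Suppose that $(A_j)$ differentiates
every $g\ge0$ with $\int\Phi(g)\dl<\infty$. Then $E_U\in\G(h)$ for every
gauge $h$ such that $\Phi(w_f(r))\lesssim w_h(r)$ for $0<r\le1$.
\end{enumerate}
\end{theorem}

For the first applications, let $X=X_1\times\cdots\times X_m$ with the
maximum metric and the product measure. Here $X_i$ carries a
$d_i$-regular measure $\lambda_i$, so that $d=d_1+\cdots+d_m$. A
\emph{rectangle} is a set $\prod_iB(z_i,a_i)$ with $a_i\leq 1$. A family
of rectangles is \emph{ordered} if, of any two of them, one has all its
radii at least as large as the corresponding radii of the other. Balls
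are ordered, and so are rectangles with radii
$\rho_j^{\alpha_1},\ldots,\rho_j^{\alpha_m}$ for fixed $\alpha_i>0$.

\begin{corollary}\label{cor:ordered}
If $(A_j,U_j)$ is an $f$-system and the $A_j$ are ordered rectangles,
then $E_U\in\G(f)$.
\end{corollary}

Let us compare this with the results for balls. Suppose that
$U\subset B(z,a)$, and take $A=B(z,2a)$. If an admissible family has a
ball of radius at least $a$, then its term in \eqref{eq:relative} is
$\gtrsim\lambda(A)$. Otherwise all its balls lie in $A$, and the sum is
$\gtrsim\Ha^f_\infty(U)$. Hence
\[
\Ha^f(U\mid A)\gtrsim\min\{\Ha^f_\infty(U),\lambda(A)\}.
\]
The case $m=1$ of Corollary~\ref{cor:ordered} therefore contains
\cite[Theorem~2.5]{he} for $d$-regular spaces. T.~Persson assumes that
$\lambda(U_j)^2/I_t(U_j)\gtrsim\lambda(B(x_j,r_j))$, where $I_t$ is the
Riesz energy, and he shows that
$\lambda(U)^2/I_t(U)\lesssim\Ha^t_\infty(U)$. So
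\cite[Theorem~3.1]{persson} is contained as well.

For $m>1$ we obtain the following. The open $\varepsilon$-neighbourhood
of a set $R$ is denoted by $\Delta(R,\varepsilon)$.

\begin{corollary}\label{cor:rectangles}
Let $\alpha_1,\ldots,\alpha_m>0$ and $\rho_j\to0$.
\begin{enumerate}
\item[(a)] Let $R_j=\prod_iB(z_{j,i},\rho_j^{\alpha_i})$, and suppose
that $\limsup R_j$ has full measure. Let $0<s\le d$, and let
$U_j\subset R_j$ be open, with $\diam U_j\le\min_i\rho_j^{\alpha_i}$ and
$\Ha^s_\infty(U_j)\gtrsim\lambda(R_j)$. Then $E_U\in\G(r^s)$.
\item[(b)] Let $\beta_i\ge\alpha_i$ and $0\le\kappa_i<1$. Let
$R_{j,i}\subset X_i$ be non-empty sets such that, for some $r_0>0$,
\[
\lambda_i(B(x,r)\cap\Delta(R_{j,i},\varepsilon))\asymp
r^{d_i\kappa_i}\varepsilon^{d_i(1-\kappa_i)}
\]
whenever $x\in R_{j,i}$ and $0<\varepsilon\le r\le r_0$. If
$\limsup_j\prod_i\Delta(R_{j,i},\rho_j^{\alpha_i})$ has full measure,
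then
\[
\limsup_{j\to\infty}\prod_i\Delta(R_{j,i},\rho_j^{\beta_i})\in\G(r^s),
\]
where
\[
s=d-\max_{\theta>0}\frac1\theta\sum_id_i(1-\kappa_i)
\bigl(\min(\beta_i,\theta)-\min(\alpha_i,\theta)\bigr).
\]
\end{enumerate}
In both cases the limsup-set has $\Ha^s$-measure equal to $\Ha^s(X)$.
\end{corollary}

The maximum in (b) is attained at one of the $\alpha_i$ or $\beta_i$, so
$s$ is the dimensional number of B.~Wang and J.~Wu. Under the hypotheses
of (b), they proved that the dimension is at least $s$
\cite[Theorem~3.4]{WW}. Membership of $\G^s$ is
\cite[Theorems~2.10 and~2.11]{he} for (b) and (a) respectively. What is
new is the conclusion at the exponent $s$ itself.

From now on $X=\T^d$. We next drop all relations between the shapes of
the boxes. For $0<s<d$, let $h_s$ be the gauge given for $r\le1$ by
\[
h_s(r)=r^s\bigl(d/s+\log(1/r)\bigr)^{d-1}.
\]

\begin{corollary}\label{cor:boxes}
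Let $(A_j,U_j)$ be an $f$-system in which the $A_j$ are boxes parallel to
the axes. Then $E_U\in\G(h)$ for every gauge $h$ with
\[
h(r)\gtrsim f(r)\bigl(1+\log^+w_f(r)\bigr)^{d-1},\qquad 0<r\le1 .
\]
If $f(r)=r^s$ with $0<s<d$, then $E_U\in\G(h_s)$ and $E_U\in\G^s$.
\end{corollary}

Thus the conclusion of T.~Persson's theorem survives when the balls are
replaced by arbitrary boxes parallel to the axes. Neither the hypothesis
nor the logarithm can be improved.

\begin{theorem}\label{the:sharp}
\begin{enumerate}
\item[(a)] Let $R_n$ be boxes parallel to the axes with $\diam R_n\to0$,
and let $V_n\subset R_n$ be open with
$\Ha^f(V_n\mid R_n)/\lambda(R_n)\to0$. Then there is a sequence
$(A_j,U_j)$ of translates of the pairs $(R_n,V_n)$ such that
$\diam A_j\to0$, $\lambda(\limsup A_j)=1$ and $\Ha^f(E_U)=0$.
\item[(b)] Let $0<s<d$, and let $h$ be a gauge with
$\liminf_{r\to0}h(r)/h_s(r)=0$. Then there is an $r^s$-system of boxes
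$A_j$ and cubes $U_j$, all parallel to the axes, with $\Ha^h(E_U)=0$.
\end{enumerate}
\end{theorem}

In particular, for $d\geq2$ the statement for Hausdorff measure in
Corollary~\ref{cor:rectangles} is false if the exponents may vary.

The use of differentiation is no artefact of the proof. Let $\mathscr A$
be a family of non-empty bounded open subsets of $\R^d$ which is
invariant under translations and dilations, and let
\[
M_{\mathscr A}g(x)=\sup_{x\in A\in\mathscr A}\frac1{\lambda(A)}
\int_A|g|\dl .
\]

\begin{theorem}\label{the:iff}
Let $f$ be a gauge with $w_f(r)\to\infty$ as $r\to0$. The following are
equivalent.
\begin{enumerate}
\item[(i)] $M_{\mathscr A}$ is of weak type $(1,1)$.
\item[(ii)] $E_U\in\G(f)$ for every $f$-system with $A_j\in\mathscr A$.
\item[(iii)] $\Ha^f(E_U)>0$ for every $f$-system with
$A_j\in\mathscr A$.
\end{enumerate}
\end{theorem}

Finally, we allow rotations, with $d\ge2$. A \emph{$\delta$-tube} is an
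open rectangular parallelepiped in $\R^d$ with sides
$1,\delta,\ldots,\delta$. Let $N_\delta(E,u)$ be the union of the
$\delta$-tubes $T$ with $\lambda(T\cap E)>u\lambda(T)$. For
$1\le p\le d$, we say that $(N_p)$ holds if for every $\varepsilon>0$
there is a $C$ such that
\[
\lambda(N_\delta(E,u))\le C\delta^{p-d-\varepsilon}u^{-p}\lambda(E)
\]
whenever $\delta=2^{-n}\le1$, $0<u\le1$, and $E$ is a finite union of
dyadic cubes of side $\delta$.

This is the restricted weak type form of the bound
$C\delta^{1-d/p-\varepsilon}$ for the Nikodym maximal operator on $L^p$,
and $(N_d)$ is the Nikodym maximal conjecture. A.~C\'ordoba
\cite{cordoba} proved $(N_2)$ for $d=2$, and T.~Wolff \cite{wolff} proved
$(N_p)$ for $p=(d+2)/2$.

\begin{theorem}\label{the:convex}
Let $d\geq2$ and $d-1<s<d$.
\begin{enumerate}
\item[(a)] If $(N_p)$ holds, then $E_U\in\G^{p(s-d+1)}$ for every
$r^s$-system in which the $A_j$ are open and convex.
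\item[(b)] There is an $r^s$-system of boxes $A_j$ and cubes $U_j$ with
$\dimh E_U\le d(s-d+1)$.
\item[(c)] If $(N_d)$ fails and $s$ is close enough to $d$, then there is
an $r^s$-system in which the $A_j$ are boxes and
$\dimh E_U<d(s-d+1)$.
\end{enumerate}
\end{theorem}

So the bound $\dimh E_U\ge d(s-d+1)$ holds for all such $s$ and all
convex systems if and only if the Nikodym maximal conjecture is true. In
the plane, the sharp bound is $2s-2$. By T.~Tao \cite{tao}, the Nikodym
and Kakeya maximal conjectures are equivalent, and a proof of the latter
for $d=3$ is announced in \cite{openai}. Granting that preprint, which we
have not checked and do not otherwise use, the sharp bound in $\T^3$ is
$3s-6$.

\begin{example}
Let $1<s<2$, and let $A_j$ be boxes in $\T^2$ with $\diam A_j\to0$ and
$\lambda(\limsup A_j)=1$. Let $U_j\subset A_j$ be an open square with the
same axes and side at least $\lambda(A_j)^{1/s}$. This is an
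$r^s$-system by Lemma~\ref{lem:small}.

If the $A_j$ are parallel to the axes and ordered, then
$\Ha^s(E_U)=\infty$. If they are only parallel to the axes, then $E_U$
has infinite measure for the gauge $r^s\log(1/r)$, but $\Ha^s(E_U)$ may
vanish. In general $\dimh E_U\ge2s-2$, and equality may occur.
\end{example}

\section{Proof of Theorem~\ref{the:main} and its corollaries}
\label{sec:proof}

As in \cite{EB,he}, we estimate the content of the open sets
$\bigcup_{j\ge n}U_j$ instead of constructing a Cantor set. The new step
is to turn a cover of such a set into a function whose average over every
small $A_j$ is bounded from below.

We need Vitali's covering lemma in the following form. Every family of
balls in $X$ with bounded radii has a countable disjoint subfamily which,
when the radii are multiplied by five, covers the union of the family.

\begin{lemma}\label{lem:key}
Let $(A_j,U_j)$ be an $f$-system and let $h$ be a gauge. Suppose that for
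every countable family of balls $B(y_k,\rho_k)$ with $\rho_k\le1$ and
$\sum_kh(\rho_k)<\infty$, the function
\begin{equation}\label{eq:g}
g=\sup_k\,w_f(\rho_k)\mathbf 1_{B(y_k,2\rho_k)}
\end{equation}
has the following property. For almost every
$x\notin\bigcup_kB(y_k,3\rho_k)$, the averages of $g$ over the sets
$A_j\ni x$ tend to zero as $j\to\infty$. Then $E_U\in\G(h)$.
\end{lemma}

\begin{proof}
Let $V_n=\bigcup_{j\ge n}U_j$ and $c_0=3^{-d}C_0^{-2}$. We claim that
\[
\Ha^h_\infty(V_n\cap B)\ge c_0h(r)
\]
for every ball $B$ of radius $r\le1$. Since $V_n$ is open, this gives
$V_n\in\G(h)$, and then $E_U=\bigcap_nV_n\in\G(h)$ by
Lemma~\ref{lem:he}.

Suppose instead that $V_n\cap B$ is covered by balls $B(y_k,\rho_k)$ with
$\sum_kh(\rho_k)<c_0h(r)$. Then $\rho_k<r$ for all $k$, so
$\rho_k^d\le h(\rho_k)/w_h(r)$. It follows that
\[
\sum_k\lambda(B(y_k,3\rho_k))\le3^dC_0\sum_k\rho_k^d
<C_0^{-1}r^d\le\lambda(B).
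\]
Hence there is a point $x\in B\cap\limsup A_j$ at which the averages of
the function $g$ in \eqref{eq:g} tend to zero.

Let $j\ge n$ be so large that $x\in A_j$ implies $A_j\subset B$, and
suppose that $x\in A_j$. Each $y\in U_j$ lies in some $B(y_k,\rho_k)$.
Choose one such $k$ and put $r(y)=\rho_k$. Then
$B(y,r(y))\subset B(y_k,2\rho_k)$, so
\[
g\ge w_f(r(y))\quad\text{on }B(y,r(y)).
\]
By Vitali's lemma, the balls $B(y,r(y))$, $y\in U_j$, have a disjoint
subfamily $B(x_i,r_i)$ which is admissible for $U_j$. Therefore
\[
\Ha^f(U_j\mid A_j)\le\sum_iw_f(r_i)\lambda(A_j\cap B(x_i,r_i))
\le\int_{A_j}g\dl .
\]
So $\Ha^f(U_j\mid A_j)/\lambda(A_j)$ tends to zero along the infinitely
many $j$ with $x\in A_j$. This contradicts the definition of an
$f$-system.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
Part (a) is the case $\Phi(u)=u$, $h=f$ of (b). For (b), let $g$ be as in
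\eqref{eq:g}, with $\sum_kh(\rho_k)<\infty$. Since
$\rho_k^d\le h(\rho_k)/w_h(1)$, almost every point lies in only finitely
many of the balls $B(y_k,2\rho_k)$. The supremum in \eqref{eq:g} is
therefore attained almost everywhere, and
\[
\int\Phi(g)\dl\le\sum_k\Phi(w_f(\rho_k))\lambda(B(y_k,2\rho_k))
\lesssim\sum_kh(\rho_k)<\infty .
\]
Hence $(A_j)$ differentiates $g$. As $g$ vanishes outside
$\bigcup_kB(y_k,3\rho_k)$, Lemma~\ref{lem:key} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ordered}]
The argument is the classical one. Go through a finite family of the
rectangles $A_j$ in decreasing order, and keep each one that is disjoint
from those already kept. A discarded rectangle meets a kept one whose
radii are at least as large, so it lies in that rectangle with its radii
tripled. Tripling multiplies the measure by a bounded factor.

Hence the maximal operator of the family $(A_j)$ is of weak type $(1,1)$.
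Continuous functions are dense in $L^1$, and they are differentiated
since $\diam A_j\to0$. It follows that every integrable function is
differentiated, and Theorem~\ref{the:main}(a) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rectangles}]
We may discard finitely many $j$. Write $a_i=\rho_j^{\alpha_i}$.

(a) Let $A_j=\prod_iB(z_{j,i},2a_i)$. If $x\in U_j$, then
$A_j\cap B(x,r)$ contains $\prod_iB(x_i,\min(r,a_i))$. By
Lemma~\ref{lem:small}, $(A_j,U_j)$ is an $r^s$-system, and
Corollary~\ref{cor:ordered} applies.

(b) Note that $0<s\le d$. Write $b_i=\rho_j^{\beta_i}$. Choose a finite
set $Z_i\subset R_{j,i}$ such that the balls $B(z,a_i)$, $z\in Z_i$,
cover $R_{j,i}$. For $(z_1,\ldots,z_m)\in\prod_iZ_i$, put
\[
A=\prod_iB(z_i,3a_i),\qquad U=\prod_iU^i,\qquad
U^i=B(z_i,2a_i)\cap\Delta(R_{j,i},b_i).
\]
For each $j$ there are finitely many such pairs. The sets $A$ cover
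$\prod_i\Delta(R_{j,i},a_i)$, and the open sets $U$ lie in
$\prod_i\Delta(R_{j,i},b_i)$. The rectangles $A$, for all $j$, are
ordered. By Corollary~\ref{cor:ordered}, it suffices to verify
\eqref{eq:mdp}, with $f(r)=r^s$ and a uniform $K$, for the normalised
restriction $\mu$ of $\lambda$ to $U$.

Let $x\in U$ and $r\le1$. As in (a),
\begin{equation}\label{eq:lower}
\frac{\lambda(A\cap B(x,r))}{\lambda(A)}\gtrsim
\prod_i\min(1,r/a_i)^{d_i}.
\end{equation}
We have $\lambda_i(U^i)\asymp a_i^{d_i\kappa_i}b_i^{d_i(1-\kappa_i)}$.
The measure of $U^i\cap B(x_i,5r)$ is $\lesssim r^{d_i}$ if $r\le b_i$,
and at most $\lambda_i(U^i)$ if $r\ge a_i$. If $b_i\le r\le a_i$, then
$B(x_i,5r)$ lies in a ball of radius $6r$ centred on $R_{j,i}$, so the
measure is $\lesssim r^{d_i\kappa_i}b_i^{d_i(1-\kappa_i)}$. In all three
cases,
\[
\frac{\lambda_i(U^i\cap B(x_i,5r))}{\lambda_i(U^i)}\lesssim
\biggl(\frac{\max(r,a_i)}{\max(r,b_i)}\biggr)^{d_i(1-\kappa_i)}
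\min(1,r/a_i)^{d_i}.
\]
Write $r=\rho_j^\theta$. The definition of $s$ gives
\[
\prod_i\biggl(\frac{\max(r,a_i)}{\max(r,b_i)}\biggr)^{d_i(1-\kappa_i)}
\le\rho_j^{-\theta(d-s)}=r^{s-d}.
\]
Together with \eqref{eq:lower}, this proves \eqref{eq:mdp}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:boxes}]
Let $\Phi(u)=u(1+\log^+u)^{d-1}$. The theorem of B.~Jessen,
J.~Marcinkiewicz and A.~Zygmund \cite{JMZ} says the following. If
$\Phi(|g|)$ is integrable, then for almost every $x$ the averages of $g$
over boxes parallel to the axes that contain $x$ tend to $g(x)$ as the
diameter tends to zero. Now apply Theorem~\ref{the:main}(b). For
$f(r)=r^s$ we may take $h=h_s$, or $h(r)=r^t$ with any $0<t<s$.
\end{proof}

\section{Proof of Theorems~\ref{the:sharp} and \ref{the:iff}}
\label{sec:sharp}

All our counterexamples are built by spreading finite configurations over
the torus. Random translations are a standard device for this, compare
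E.~M.~Stein \cite{stein}.

\begin{lemma}\label{lem:spread}
Let $h$ be a gauge. For each $n$, let $\mathscr F_n$ be a finite family
of pairs $(A,U)$ of non-empty open sets $U\subset A\subset\T^d$. Let
$H_n$ be the union of the sets $A$ and $W_n$ the union of the sets $U$.
Suppose that the largest diameter in $\mathscr F_n$ tends to zero, and
that
\[
\liminf_{n\to\infty}\frac{\Ha^h_\infty(W_n)}{\lambda(H_n)}=0 .
\]
Then there is a sequence $(A_j,U_j)$ of translates of these pairs with
$\diam A_j\to0$, $\lambda(\limsup A_j)=1$ and $\Ha^h(E_U)=0$.
\end{lemma}

\begin{proof}
Passing to a subsequence, we may assume that
$\Ha^h_\infty(W_n)\le2^{-n}\lambda(H_n)$. Let
$k_n=\lceil n/\lambda(H_n)\rceil$. If $H_n$ is translated by $k_n$
independent uniformly distributed vectors, the expected measure of the
uncovered set is $(1-\lambda(H_n))^{k_n}\le e^{-n}$. So there is a set
$T_n$ of at most $k_n$ vectors with $\lambda(H_n+T_n)\ge1-e^{-n}$.

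List the translates of the pairs in $\mathscr F_n$ by the vectors in
$T_n$, for $n=1,2,\ldots$ By the Borel--Cantelli lemma, $\limsup A_j$ has
full measure. For every $m$ we have
$E_U\subset\bigcup_{n\ge m}(W_n+T_n)$, so
$\Ha^h_\infty(E_U)\le\sum_{n\ge m}2n2^{-n}$. Hence $\Ha^h(E_U)=0$.
\end{proof}

The relative content is invariant under translations. So if
$\Ha^f(U\mid A)\ge c\lambda(A)$ for all the pairs, with $c>0$ independent
of $n$, then the lemma produces an $f$-system.

\begin{proof}[Proof of Theorem~\ref{the:sharp}]
(a) Let $R_n$ have sides $a_i$. Put $m_i=\lceil2/a_i\rceil$, and let
$\Gamma$ be the subgroup $\prod_i(m_i^{-1}\mathbb Z/\mathbb Z)$ of
$\T^d$. Then $R_n+\Gamma=\T^d$. For $r\le1$, the number of balls of
radius $r$ needed to cover $B(x,r)+\Gamma$ is
\[
\lesssim\prod_i\min(1/a_i,1/r)
=\frac1{\lambda(R_n)}\prod_i\min(1,a_i/r).
\]
By \eqref{eq:boxcontent},
$\Ha^f_\infty(V_n+\Gamma)\lesssim\Ha^f(V_n\mid R_n)/\lambda(R_n)$. Apply
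Lemma~\ref{lem:spread} to the translates of $(R_n,V_n)$ by $\Gamma$.

(b) We use the staircase of H.~Bohr, see \cite{saks}. Choose $\gamma>0$
such that $0<s/d-d\gamma$ and $s/d+d\gamma<1$. For large $n$, consider
the integer vectors $(m_1,\ldots,m_d)$ with
\[
\sum_im_i=\lceil sn\rceil,\qquad|m_i-sn/d|\le\gamma n\quad(i<d).
\]
There are $\asymp n^{d-1}$ of them, and $(s/d-d\gamma)n\le m_i\le n$ for
all $i\le d$. Let $\mathscr F_n$ consist of the corresponding pairs
\[
A=\prod_i(0,2^{-m_i}),\qquad U=(0,2^{-n})^d .
\]
Since $\lambda(A)\le2^{-sn}$, Lemma~\ref{lem:small} gives
$\Ha^s(U\mid A)\gtrsim\lambda(A)$.

The corners $\prod_i(2^{-m_i-1},2^{-m_i})$ are pairwise disjoint, so
\[
\lambda(H_n)\gtrsim n^{d-1}2^{-sn}\asymp h_s(2^{-n}).
\]
On the other hand, $\Ha^h_\infty(W_n)\le h(2^{-n})$. Both gauges are
doubling, so $\liminf_nh(2^{-n})/h_s(2^{-n})=0$, and
Lemma~\ref{lem:spread} applies.
\end{proof}

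\begin{proof}[Proof of Theorem~\ref{the:iff}]
If (i) holds, then integrable functions are differentiated, and (ii)
follows from Theorem~\ref{the:main}. By Lemma~\ref{lem:he}, (ii) implies
(iii).

Suppose that (i) fails, and fix $n$. There are an integrable $g\ge0$ and
finitely many sets $S_1,\ldots,S_m\in\mathscr A$ such that
\[
\int_{S_i}g\dl>\lambda(S_i)\quad\text{for all }i,\qquad
\lambda\Bigl(\bigcup_iS_i\Bigr)>n\int g\dl .
\]
We replace $g$ by point masses, an idea familiar from M.~de Guzm\'an
\cite{guzman}. Sample a large number of independent points with density
proportional to $g$. By the law of large numbers, we obtain a finite set
$P$ and a number $\omega>0$ with
\[
\omega\,\#P=\int g\dl,\qquad
\omega\,\#(P\cap S_i)>\lambda(S_i)\quad\text{for all }i .
\]
Choose $\eta>0$ such that the points of $P$ are $20\eta$-separated, and
such that $B(p,2\eta)\subset S_i$ whenever $p\in P\cap S_i$. Let $R$
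exceed the diameters of all the $S_i$.

For small $\delta>0$, define $\varepsilon$ by
$\omega\varepsilon^d=f(\delta)$. As $\delta\to0$ we have
$\varepsilon\to0$ and $(\delta/\varepsilon)^d=\omega/w_f(\delta)\to0$.
Fix $\delta$ so small that $\delta<\eta\varepsilon$, that
$\varepsilon\bigcup_iS_i$ has diameter less than $1/(4n)$, and that
$w_f(R\varepsilon)(2\eta)^d\ge\lambda(S_i)$ for all $i$. Let
$\mathscr F_n$ consist of the pairs
\[
A=\varepsilon S_i,\qquad
U=\bigcup_{p\in P\cap S_i}B(\varepsilon p,\delta).
\]
Note that $B(x,\eta\varepsilon)\subset A$ for $x\in U$.

Consider a family $B(x_k,r_k)$ which is admissible for $U$. If some
$r_k>R\varepsilon$, then its term in \eqref{eq:relative} is at least
$w_f(1)\lambda(A)$. If some $r_k\in[\eta\varepsilon,R\varepsilon]$, then
its term is at least
$w_f(R\varepsilon)(2\eta\varepsilon)^d\ge\lambda(A)$.

Otherwise all the balls lie in $A$, and the sum in \eqref{eq:relative}
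equals $2^d\sum_kf(r_k)$. Moreover, each $B(x_k,5r_k)$ meets only one of
the balls $B(\varepsilon p,\delta)$. The indices belonging to a given $p$
contribute at least $5^{-d}f(\delta)$ to $\sum_kf(r_k)$. This is clear if
one of their radii is at least $\delta$. If not, it follows from
$f(r_k)\ge w_f(\delta)r_k^d$ by comparing volumes. So the sum is at least
\[
(2/5)^d\,\#(P\cap S_i)\,\omega\varepsilon^d\ge(2/5)^d\lambda(A).
\]

Hence $\Ha^f(U\mid A)\ge\min\{w_f(1),(2/5)^d\}\lambda(A)$, with a
constant independent of $n$. Finally,
\[
\Ha^f_\infty(W_n)\le\#P\,f(\delta)=\varepsilon^d\int g\dl
<\lambda(H_n)/n .
\]
Lemma~\ref{lem:spread} gives an $f$-system with $\Ha^f(E_U)=0$, so (iii)
fails.
\end{proof}

\section{Proof of Theorem~\ref{the:convex}}\label{sec:convex}

\begin{proof}[Proof of (a)]
Let $0<t<p(s-d+1)$. We verify the hypothesis of Lemma~\ref{lem:key} with
$f(r)=r^s$ and $h(r)=r^t$. Let $\sum_k\rho_k^t<\infty$, and let $g$ be as
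in \eqref{eq:g}. We work in $\R^d$, with $x\in[0,1)^d$, replacing each
ball by its boundedly many lifts with centres in $[-3,4]^d$.

For $n\ge0$, let $E_n$ be the union of the balls $B(y_k,2\rho_k)$ with
$2^{-n-1}<\rho_k\le2^{-n}$. There are $\lesssim2^{nt}$ of them, and
\begin{equation}\label{eq:levels}
g\lesssim\sum_{n\ge0}2^{n(d-s)}\mathbf 1_{E_n}.
\end{equation}
Choose $\varepsilon>0$ with $(p+1)\varepsilon<p(s-d+1)-t$. Write
$\delta=2^{-n}$ and $u_n=\delta^{d-s+\varepsilon}$. Let $F_n$ be the
union of the dyadic cubes of side $\delta$ that meet the
$d\delta$-neighbourhood of $E_n$, so that
$\lambda(F_n)\lesssim\delta^{d-t}$. Put
\[
G_n=F_n\cup\bigcup_{m=0}^n2^{-m}N_{2^{m-n}}(2^mF_n,u_n).
\]
By $(N_p)$, and since $p\le d$,
\[
\lambda(G_n)\lesssim(n+1)\delta^{p-d-\varepsilon}u_n^{-p}\delta^{d-t}
=(n+1)\delta^{p(s-d+1)-t-(p+1)\varepsilon}.
\]
This is summable, so almost every $x$ lies in only finitely many $G_n$.

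We claim that if $x\notin G_n$, and $A\ni x$ is an open convex set of
Euclidean diameter at most $1/4$, then
\begin{equation}\label{eq:claim}
\lambda(A\cap E_n)\le4du_n\lambda(A).
\end{equation}
For a unit vector $\theta$, let $\ell(\theta)$ be the length of the
segment $\{\tau\ge0:x+\tau\theta\in A\}$. Let $\ell'(\theta)$ be the
measure of the set of $\tau$ in this segment with $x+\tau\theta\in E_n$.
If $\ell(\theta)\le\delta$, then $\ell'(\theta)=0$, since $x\notin F_n$.

Otherwise, choose $L=2^{-m}$ with $2\ell(\theta)\le L<4\ell(\theta)$.
Then $0\le m\le n$. Let $T$ be a parallelepiped centred at $x$, with
sides $L,\delta,\ldots,\delta$ and long axis along $\theta$, so that
$2^mT$ is a $2^{m-n}$-tube. A cross-section of $T$ whose centre is in
$E_n$ lies in $F_n$. As $x\notin G_n$, we get
\[
\ell'(\theta)\delta^{d-1}\le\lambda(T\cap F_n)\le u_nL\delta^{d-1}.
\]
So $\ell'(\theta)\le4u_n\ell(\theta)$ in both cases. In polar
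coordinates,
\[
\lambda(A\cap E_n)\le\int\ell(\theta)^{d-1}\ell'(\theta)\,\mathrm d\theta
\le4u_n\int\ell(\theta)^d\,\mathrm d\theta=4du_n\lambda(A),
\]
which is \eqref{eq:claim}.

Now let $x\notin\bigcup_kB(y_k,3\rho_k)$, and let $n_1$ be so large that
$x\notin G_n$ for $n\ge n_1$. The point $x$ has positive distance to each
$E_n$. So for large $j$, a set $A_j\ni x$ misses all $E_n$ with $n<n_1$.
By \eqref{eq:levels} and \eqref{eq:claim}, the average of $g$ over $A_j$
is then $\lesssim\sum_{n\ge n_1}2^{-n\varepsilon}$. Since $n_1$ can be
taken arbitrarily large, the averages tend to zero. Thus
$E_U\in\G(r^t)$ for every $t<p(s-d+1)$.
\end{proof}

\begin{proof}[Proof of (b)]
We use the usual bush of tubes. Let $\delta=2^{-n}$ and
$L=\delta^{s-d+1}$, so that $\delta<L$ and $L\to0$. Finitely many boxes
$A$ centred at the origin, with sides $L,\delta,\ldots,\delta$, cover the
Euclidean ball of radius $L/4$ about the origin. In each of them, let $U$
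be the central cube of side $\delta$ with the same axes. Since
$\lambda(A)=\delta^s$, Lemma~\ref{lem:small} gives
$\Ha^s(U\mid A)\gtrsim\lambda(A)$.

Put $t=d(s-d+1)<d$. Then $\lambda(H_n)\gtrsim\delta^t$ and
$W_n\subset B(0,d\delta)$. Apply Lemma~\ref{lem:spread} with the gauge
given for $r\le1$ by $h(r)=r^t/(K+\log(1/r))$, where $K=1/(d-t)$. We
obtain an $r^s$-system with $\Ha^h(E_U)=0$, and hence $\dimh E_U\le t$.
\end{proof}

\begin{proof}[Proof of (c)]
Suppose that $(N_d)$ fails for some $\varepsilon>0$. We first localise.
For a unit dyadic cube $Q$, let $Q^*$ be the concentric cube of side
$2d+1$. Every tube that meets $Q$ lies in $Q^*$, and
$\sum_Q\lambda(E\cap Q^*)=(2d+1)^d\lambda(E)$. By the pigeonhole
principle, the inequality in $(N_d)$ fails by an arbitrarily large factor
within a single $Q^*$.

So for each $n$ we find $\delta$, $u$, a non-empty union
$E\subset Q^*$ of dyadic cubes of side $\delta$, and finitely many
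$\delta$-tubes $T\subset Q^*$ with $\lambda(T\cap E)>u\lambda(T)$, whose
union $H$ satisfies
\[
\lambda(H)>n\delta^{-\varepsilon}u^{-d}\lambda(E).
\]
Since $\lambda(H)\le(2d+1)^d$ and $\lambda(E)\ge\delta^d$, we have
$n(\delta/u)^d<(2d+1)^d$. Hence $\delta\to0$, and $u\ge\delta$ for large
$n$.

Suppose that $\sigma=d-s$ satisfies $2d\sigma<\varepsilon$. Put
$L=\delta u^{1/\sigma}$, so that $\delta^{1+1/\sigma}\le L\le\delta$. Let
$\mathscr F_n$ consist of the pairs
\[
A=LT,\qquad U=A\cap\operatorname{int}(LE).
\]
Consider a family which is admissible for $U$. If some $r_k>dL$, then its
term in \eqref{eq:relative} is at least $\lambda(A)$. Otherwise, by
\eqref{eq:boxmeasure}, the sum is
\[
\gtrsim L^{-\sigma}\sum_k\lambda(A\cap B(x_k,5r_k))
\ge L^{-\sigma}\lambda(U)\ge L^{-\sigma}u\lambda(A)\ge\lambda(A).
\]
So $\Ha^s(U\mid A)\gtrsim\lambda(A)$.

Let $t=d-d\sigma-\eta$, with $\eta>0$ small. The set $LE$ consists of
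$\lambda(E)\delta^{-d}$ cubes of side $L\delta$, and
$\lambda(H_n)=L^d\lambda(H)$ for large $n$. Therefore
\[
\frac{\Ha^t_\infty(W_n)}{\lambda(H_n)}
\le\delta^\varepsilon u^d(L\delta)^{t-d}
=\delta^{\varepsilon-2d\sigma}(L\delta)^{-\eta}
\le\delta^{\varepsilon-2d\sigma-(2+1/\sigma)\eta}.
\]
This tends to zero if $\eta$ is small enough. Lemma~\ref{lem:spread}
gives an $r^s$-system with $\dimh E_U\le t<d-d\sigma=d(s-d+1)$.
\end{proof}

\section{Appendix: Proof of Lemma~\ref{lem:small}}

Let $a=\min_ia_i$, and consider a family $B(x_k,r_k)$ which is admissible
for $U$. If $r_k\le a$ for all $k$, then the sum in \eqref{eq:relative}
is
\[
\gtrsim\sum_kr_k^s\gtrsim\Ha^s_\infty(U)\gtrsim\lambda(A).
\]

Otherwise some radius $r=r_k$ lies in $[a,1]$. Since
$\min(r,a_i)\max(r,a_i)=ra_i$, its term is
\[
\gtrsim r^{s-d}\prod_i\min(r,a_i)^{d_i}\asymp\lambda(A)\psi(r),
\qquad\text{where }\psi(r)=\frac{r^s}{\prod_i\max(r,a_i)^{d_i}} .
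\]
We have $\psi(1)=1$. Also $\psi(a)\asymp a^s/\lambda(A)\gtrsim1$, because
$\diam U\lesssim a$ gives $a^s\gtrsim\Ha^s_\infty(U)$. The function
$\log\psi$ is concave in $\log r$, so $\psi\gtrsim1$ on $[a,1]$. This
proves the first statement.

The second statement follows from the first and \eqref{eq:boxmeasure}.
Indeed, all sides of $A$ are at least $\delta$, and a cube of side
$\delta$ has $\Ha^s_\infty(U)\gtrsim\delta^s$. \qed

\end{document}
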